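\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Statement}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Involutions in groups with element orders at most $7$\\ and the recognition of $A_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\it We prove by hand that if the element orders of a group do not exceed $7$, then its $2$-elements generate a locally finite subgroup. Hence a group with the spectrum of $A_7$ is isomorphic to $A_7$, unless its $2$-elements form a subgroup. This replaces the computer-assisted proof of Jabara and Mamontov in every case but that one. We do not settle that case, and we explain why their argument for it is incomplete.}\medskip

\noindent{\bf Keywords:} spectrum, involution, locally finite group.

\section{Introduction}

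The {\it spectrum} $\omega(G)$ of a periodic group $G$ consists of the orders of its elements. Thus $\omega(A_7)=\{1,\dots,7\}$. Brandl and Shi \cite{BS} showed that no other finite group has this spectrum. Among periodic groups, $L_2(7)$ \cite{LK} and $L_3(4)$ \cite{L34} are determined by their spectra, and a group with element orders at most $6$ is locally finite or has exponent $5$ \cite{OC6}.

The main theorem of Jabara and Mamontov \cite{JM} asserts that $A_7$ is the only periodic group with its spectrum. Their argument, the only one known to us, builds on \cite{M20} and passes through $A_5$, $S_5$, $A_6$, $S_6$, $A_7$, $L_3(2)$ and $L_3(4)$ by dozens of families of coset enumerations. We work instead with infinite subgroups of centralizers, and make no machine calculation.

\begin{theorem}\label{t1}
If $\omega(G)\subseteq\{1,\dots,7\}$, then the $2$-elements of $G$ generate a locally finite subgroup.
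\end{theorem}

\begin{theorem}\label{t2}
If $\omega(G)=\omega(A_7)$, then either $G\simeq A_7$, or $\omega(G/O_2(G))=\{1,3,5,7\}$.
\end{theorem}

In particular, such a group is $A_7$ as soon as one of its $2$-elements lies outside $O_2(G)$.

{\it Theorem \ref{t2} falls short of the theorem stated in \cite{JM}: we have not excluded the second alternative.} That alternative is Case 4 in the proof of \cite[Statement 2]{JM}, and we do not quote it because the argument has a gap. With $N=O_2(G)$, it is claimed there that an element $x$ of order $3$ has no nontrivial fixed points on a certain nontrivial characteristic section of $N$. The justification, by reference to Case 2.1, takes place inside $N\gp{x}$. But let $V=\mathbb F_2^3$, and let $N=V\times V\times\bigwedge^2V$ with the product
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+u\wedge v').$$
The subgroup $F=7:3$ of $GL(V)$ acts on $N$. The square of $(u,v,w)$ is $(0,0,u\wedge v)$, and $\dim C_V(x)=1$ for $x\in F$ of order $3$. So $\omega(NF)=\{1,2,3,4,6,7\}$. Yet all chief factors of $NF$ inside $N$ have order $8$, and $x$ has fixed points on each of them.

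Theorem \ref{t1} covers Case 2.1, but not Case 4. These remarks concern the arXiv text of \cite{JM}; we have not compared it with the journal version or with \cite{MJ}. The same kind of exception, a $2$-group extended by a group without involutions, is left open in the theorem of Guo and Mamontov \cite{GM} on the spectrum $\{1,2,3,6,7\}$. By Theorem \ref{t2}, the recognizability of $A_7$ is equivalent to a negative answer to the following question.

\medskip
{\bf Problem.} Is there a group with spectrum $\{1,\dots,7\}$ whose $2$-elements form a subgroup?

\section{Notation, preliminary results and plan}

From now on all element orders of $G$ are at most $7$, and $p$ stands for $5$ or $7$. As in \cite{JM}, $\Gamma_n$ is the set of elements of order $n$, and $\Delta=\{h^2\mid h\in\Gamma_4\}$. We write $C(X)$ and $N(X)$ for centralizers and normalizers in $G$, and $X^\#=X\setminus\{1\}$. The largest locally finite normal subgroup is $R(G)$, the dihedral group of order $2p$ is $D_{2p}$, and $F_{36}$ is the Frobenius group $3^2:4$. To act {\it freely} is to act without nontrivial fixed points. We put
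$$\theta(a)=O_3(C(a))\quad(a\in\Gamma_2),\qquad s\perp t\iff(st)^4=1\quad(s^2=t^2=1).$$
So $s\perp t$ means that $s$ commutes with $s^t$.

We quote the following results. The first four are also used in \cite{JM}.
\begin{itemize}
\item[(A)] A periodic group in which some involution has finite centralizer is locally finite \cite{Sh}.
\item[(B)] A group with spectrum inside $\{1,2,3,4,6\}$ is locally finite \cite{M13}.
\item[(C)] In a group of period $4k$, $k$ odd, a conjugacy class of involutions generates a $2$-group if any two of its members do \cite{M14}.
\item[(D)] A finite group with spectrum $\{1,\dots,7\}$ is isomorphic to $A_7$ \cite{BS}.
\item[(E)] The group $\gp{t,x\mid t^2,x^3,(tx)^7,[t,x]^k}$ is trivial for $k=1,2,3,5$, is $L_2(7)$ for $k=4$, and is $L_2(13)$ for $k=6,7$. The group
$$G^{5,5,5}=\gp{a,b,t\mid a^2,b^2,t^2,(ab)^2,(at)^5,(bt)^5,(abt)^5}$$
is $L_2(11)$ \cite{Cox,CM}.
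\end{itemize}

Centralizers of elements of order $2$ or $3$ are $\{2,3\}$-groups. By (B), the usual facts on coprime action \cite{KS} apply to $\{2,3\}$-subgroups. We also use Thompson's theorem that a finite group with a free automorphism of prime order is nilpotent. A group of exponent $3$ has class at most $3$, its conjugate elements commute, and its $2$-generator subgroups have order at most $27$. Two involutions are conjugate or commute with a common involution. An involution that acts freely on a subgroup without involutions inverts it.

\begin{lemma}\label{loc}
Let $H$ be a $\{2,3\}$-subgroup of $G$ and $\{r,r'\}=\{2,3\}$.
\begin{itemize}
\item[(a)] If $O_{r'}(H)=1$, then $C_H(O_r(H))\le O_r(H)$.
\item[(b)] $O_{r'}(C_H(g))\le O_{r'}(H)$ for $g\in H\cap\Gamma_r$. Hence $O_{r'}(C(g))\cap C(g')\le O_{r'}(C(g'))$ for commuting $g,g'\in\Gamma_r$.
\item[(c)] If $H/O_3(H)$ is infinite, then every finite $2$-subgroup of $G$ centralizes an infinite elementary abelian $2$-subgroup.
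\end{itemize}
\end{lemma}

\begin{proof}
The finite subgroups of $H$ are soluble of bounded $3$-length \cite{HH}. So $H$ has a finite characteristic series whose factors are $2$-groups and $3$-groups, and (a) follows as for finite groups. Part (b) holds in every finite subgroup \cite[\S8.2]{KS}, and therefore in $H$.

In (c), part (a) shows that $O_2(H/O_3(H))$ is infinite, so $H$ has arbitrarily large finite $2$-subgroups. Any finite $2$-subgroup $S$ of $H$ then lies in an arbitrarily large one, $P$. A maximal abelian normal subgroup $A$ of $P$ is self-centralizing and has exponent at most $4$. So $\Omega_1(A)$ is large, and so is $C_{\Omega_1(A)}(S)$. Thus $S$ centralizes an involution $z\in H\setminus S$. Repeating with $S\gp z$, we get an infinite elementary abelian subgroup of $C_H(S)$.

In particular some $C(a)$, $a\in\Gamma_2$, has arbitrarily large finite $2$-subgroups. By the same argument this property passes from $a$ to the involutions commuting with $a$, hence to all involutions. Finally, every finite $2$-subgroup lies in some $C(a)$.
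\end{proof}

\begin{lemma}\label{act}
\begin{itemize}
\item[(a)] If $F\simeq A_4$ normalizes a $3$-subgroup $X$, then $O_2(F)$ centralizes $X$.
\item[(b)] If $F\simeq F_{36}$ normalizes a $2$-subgroup $X$, then $O_3(F)$ centralizes $X$.
\item[(c)] If $F\simeq D_{2p}$ normalizes a $\{2,3\}$-subgroup $X$, then the $2$-elements of $X$ form an elementary abelian group.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $X$ finite. In (a) and (b) pass to $X/\Phi(X)$. A complement $\gp g$ of $F$, of order $n=3$ or $4$, permutes the nontrivial characters of the kernel in orbits of length $n$. If the kernel acts nontrivially, then $1+g+\dots+g^{n-1}\ne0$ on $X$, and $gX$ contains an element of order $9$ or $8$.

In (c) the group $X$ is nilpotent, so let it be a $2$-group. If $\Phi=\Phi(X)\ne1$, pass to a quotient in which $\Phi$ is nontrivial, central and elementary abelian. Squaring defines a map $q:X/\Phi\to\Phi$. For an involution $t\in F$ and $v\in X$ we have $(v^tv)^2=(tv)^4=1$, or additively
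$$q(v)+q(v)^t+[v,v^t]=0.$$
The sum of the $p$ involutions of $F$ annihilates $X/\Phi$ and $\Phi$, because $O_p(F)$ acts freely. Summing over $t$ gives $q(v)=0$, so $\Phi=1$.
\end{proof}

The next lemma is \cite[Lemma 2.1]{M20}. Versions of the two after it were obtained by computer in \cite[Lemmas 2.2 and 4.2]{M20}.

\begin{lemma}\label{23}
Let $t\in\Gamma_2$, $x\in\Gamma_3$ and $d=tt^x$.
\begin{itemize}
\item[(a)] If $|tx|=3,4,5,7$, then $\gp{t,x}\simeq A_4,S_4,A_5,L_2(7)$ and $|d|=2,3,5,4$, respectively.
\item[(b)] If $(tx)^6=1$, then $K=\gp{d,d^x}$ is an abelian normal subgroup of $\gp{t,x}$ inverted by $t$. Moreover $dd^xd^{x^2}=1$ and $x^t\in xK$.
\end{itemize}
In case (a), and in case (b) with $|d|$ even, $x$ lies in a subgroup $A_4$ of $\gp{t,x}$.
\end{lemma}

\begin{proof}
For (a) use the polyhedral presentations and (E). In (b) the element $tt^xt^{x^2}=(tx^{-1})^3$ has square $1$. So each of $t,t^x,t^{x^2}$ inverts the product of any two, and the claims follow.
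\end{proof}

\begin{lemma}\label{three}
Let $\gp{a,b}$ be a four-group, $t\in\Gamma_2$ and $x=at\in\Gamma_3$. Then one of the following holds:
\begin{itemize}
\item[(a)] $b\perp t$ or $ab\perp t$;
\item[(b)] $|bt|=|abt|=5$;
\item[(c)] $|bt|=|abt|=6$, and $J=\gp{x,x^b}$ is a $3$-group normalized by $\gp{a,b}$. Here $C_J(a)=J'$, while $C_J(b)$ and $C_J(ab)$ have order $3$ and are inverted by $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=|bt|$ and $n=|abt|=|bx|$, and apply Lemma \ref{23} to $b$ and $x$, noting that $bb^x=(bt)^2$. If $n=3,5,7$, then $m=4,5,8$, respectively. The same holds with $m$ and $n$ interchanged. So if (a) and (b) fail, then $m=n=6$ and $J$ is a $3$-group. It is not cyclic, since $m,n\ne2$. The rest follows because $a$ inverts $x$ and $x^b$, while $b$ interchanges them.
\end{proof}

\begin{lemma}\label{a4}
Let $H=V\gp x\simeq A_4$, where $V=O_2(H)$, and let $a$ be an involution in $C(x)$. Then $\gp{V,a}$ is a $2$-group, or $\gp{H,a}\simeq S_5$ with $a$ a transposition.
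\end{lemma}

\begin{proof}
The order $k$ of $aa^v=(av)^2$ is the same for all $v\in V^\#$. If $k\le2$, then $\gp{a^V}$ is abelian and we are done. Otherwise $k\in\{3,5,7\}$, and $H$ permutes the four involutions $a^V$ naturally. Apply Lemma \ref{23} to $t=a^v$ and $x$; here $|tt^x|=k$.

Suppose $(tx)^6=1$. Since $H$ is transitive on triples, each of the four involutions inverts the product of any two. These products generate an abelian $k$-group on which $V$ acts nontrivially. This contradicts Lemma \ref{act}(a) if $k=3$, and gives an element of order $2k$ otherwise. If $\gp{t,x}\simeq A_5$, then $|av|=5$ for all $v\in V^\#$, contrary to (E).

So $\gp{t,x}\simeq S_4$, and any three of the four involutions satisfy the relations of $(14),(24),(34)$. These relations present $S_5$ on the generators $(15),\dots,(45)$ \cite[\S6.2]{CM}. Thus $\gp{a^V}\simeq S_5$. This group contains $x$ and is $V$-invariant, so it contains $H$.
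\end{proof}

The plan is as follows. If Theorem \ref{t1} fails, we may assume that $R(G)=1$ and $\Gamma_2\ne\emptyset$. In Section 3 we show that every $\theta(a)$ is trivial. In Section 4 we deduce that $\perp$ respects products of commuting involutions. This yields a normal $2$-subgroup when the commuting graph on $\Gamma_2$ is connected (Section 5). The disconnected case is treated in Section 6. The outline follows finite group theory: the signalizers of Gorenstein and Walter, and the strongly embedded subgroups of Suzuki and Bender.

\section{Reduction of the $3$-radicals of centralizers}

In this section $R(G)=1$ and $\Gamma_2\ne\emptyset$. By (A), centralizers of involutions are infinite. We prove

\begin{prop}\label{s1}
$\theta(a)=1$ for every $a\in\Gamma_2$.
\end{prop}

\begin{lemma}\label{xy}
If $x^3=y^3=1$ and both $\gp{x,x^y}$ and $\gp{y,y^x}$ are $3$-groups, then so is $\gp{x,y}$.
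\end{lemma}

\begin{proof}
The derived group is generated by the $3$-elements $c_{i,j}=[x^i,y^j]$, $i,j=\pm1$. We have
$$c_{-1,j}^{\,x}=c_{1,j}^{-1},\qquad c_{1,j}^{\,x}=c_{-1,j}c_{1,j}^{-1}.$$
The first equality holds inside the $3$-group $\gp{x,x^{y^j}}$, so $c_{1,j}$ commutes with $c_{-1,j}$. Likewise $c_{i,1}$ commutes with $c_{i,-1}$. Hence $A=\gp{c_{1,1},c_{-1,-1}}$ commutes with $B=\gp{c_{1,-1},c_{-1,1}}$. The equalities now give $(A')^x\le B'$ and $(B')^x\le A'$. As $x^3=1$, the group $A'=B'$ is central in $AB$. So $AB$ is nilpotent, and is a $3$-group.
\end{proof}

Let $\Lambda$ be the set of elements of order $3$ that lie in no subgroup $A_4$. Call $x\in\Gamma_3$ {\it tame} if $\gp{x,x^t}$ is a $3$-group for all $t\in\Gamma_2$. Step (1) below adapts a calculation of B.~H.~Neumann \cite{Ne}.

\begin{lemma}\label{tame}
Let $x\in\Lambda$.
\begin{itemize}
\item[(a)] Suppose $t\in\Gamma_2$ and $\gp{x,x^t}$ is not a $3$-group. Then there is an involution $u\in C(x)$ such that $|ut|\in\{5,7\}$, $x$ normalizes $C(ut)$, and $(su)^3=1$ for all involutions $s\in N(\gp x)$.
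\item[(b)] If an involution inverts $x$, or a four-group centralizes $x$, then $x$ is tame.
\item[(c)] Two elements of $\Lambda$ inverted by the same involution generate a $3$-group.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be as in (a). We are in case (b) of Lemma \ref{23}, with $|d|=p$. As $|K|$ is prime to $3$, the element $x$ fixes some $u\in tK$, and $u\ne t$. The involution $u$ acts freely on the $p$-group $P=C(ut)$, so it inverts $P$. In the same way $C(y)$ is abelian for each $y\in P^\#$, so $C(y)=P$. Hence $x\in N(P)$, and all elements of $xP$ are conjugate to $x$. By Lemma \ref{23},
\begin{equation}\label{six}
(sxy)^6=1\qquad\text{for all }s\in\Gamma_2,\ y\in P.\tag{$*$}
\end{equation}
Each involution of $N(P)$ inverts $P$ and so lies in $uP$. Thus $N(P)=PC_{N(P)}(u)$, and $P$ contains all $p$-elements of $N(P)$.

{\bf (1)} {\it Let $(wy_i)^3=1$ for $y_1,\dots,y_4\in P$, where $y_1y_4=y_2y_3$ and $y_1\ne y_2,y_3$. Then $w\in N(P)$.}

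Put $e=y_1y_2^{-1}=y_3y_4^{-1}$. From $wy_iw=y_i^{-1}w^{-1}y_i^{-1}$ we get
$$wew^{-1}=y_1^{-1}(e^{-1})^wy_2=y_3^{-1}(e^{-1})^wy_4.$$
So $e^w$ commutes with $y_3y_1^{-1}=y_4y_2^{-1}\ne1$. Hence $e^w\in P$ and $P^w=P$.

{\bf (2)} {\it No involution $s\ne u$ of $C(u)$ normalizes $\gp x$.}

Fix $y\in P^\#$. If $s$ centralizes $x$, put $w=xy^sx$. Then $w^3=1$, $wy=(sxy)^2$ and $wy^{-1}=(su\cdot xy^{-1})^2$. By \eqref{six}, step (1) applies to $y,1,1,y^{-1}$.

If $s$ inverts $x$, put $w=y^s$. For $g\in\gp{xu}$ the element $s'=g^{-1}xs$ is an involution inverting $x$, and $(s'xy^g)^2=wy^g$. So (1) applies to $y,y^x,(y^x)^{-1},y^{-1}$.

In both cases $y^s\in N(P)$, whence $y^s\in P$ and $s\in N(P)$. Then $s\in uP\cap C(u)=\{u\}$, a contradiction.

By (2), $su$ has odd order for every involution $s\in N(\gp x)$. So $su\in C(x)$, $(su)^3=1$, and $s$ is conjugate to $u$ in $C(x)$. This proves (a) and, with (2), also (b). If an involution $b$ inverts $x,y\in\Lambda$, then $x^y=(x^{-1})^{by}$ with $by\in\Gamma_2$, and symmetrically. So (c) follows from (b) and Lemma \ref{xy}.
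\end{proof}

The relation $\sim$ in the next proof comes from \cite[Section 5]{JM}.

\begin{lemma}\label{noa4}
If $G$ has no subgroup $A_4$, then $\Gamma_3=\emptyset$.
\end{lemma}

\begin{proof}
Here $\Lambda=\Gamma_3$. For involutions write $s\sim t$ if $(st)^3=1$. By Lemma \ref{tame}(c) this is an equivalence relation. Let $\mathcal K$ be a class and $H$ its stabilizer. If $g\in H$, $g^3=1$ and $t\in\mathcal K$, then $\gp{g,g^t}$ is a $3$-group by Lemma \ref{23}.

We claim that also $(gtt')^3=1$ for $t'\in\mathcal K$. Indeed, in $\gp{g,t}$ we can write $gt=qs=sq$ with $q^3=1$ and $s\in\mathcal K$. Put $d=st'$. Then $\gp{q,q^d}=\gp{q,q^{t'}}$ is a $3$-group. So is $\gp{d,d^q}$, since $s$ inverts both generators. Lemma \ref{xy} applies to $gtt'=qd$.

By induction, products of an even number of elements of $\mathcal K$ have order dividing $3$. So $H=\gp{\mathcal K}C(t)$ is a $\{2,3\}$-group. It contains every tame element, and $R(G)=1$. Hence there are no tame elements, and no involution inverts an element of order $3$.

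Suppose $x\in\Gamma_3$. By Lemma \ref{tame}(a), $C(x)$ has a unique involution $u$. For any other involution $t$, the element $[t,x]\ne1$ is inverted by $t$, so $\gp{x,x^t}$ is not a $3$-group. Thus $|ut|=p$ and $x$ normalizes $C(ut)$. The same holds for every element of order $3$ in $C(u)$. Therefore $u$ is the only involution of $C(u)$, and the $3$-subgroups of $C(u)$ act freely on $C(ut)$. So $|C(u)|\le24$, a contradiction.
\end{proof}

\begin{lemma}\label{eta}
If $x\in\Lambda$, then $O_2(C(x))$ contains no four-group.
\end{lemma}

\begin{proof}
Suppose it does, so that $x$ is tame. Write $\eta(g)=O_2(C(g))$ for $g\in\Gamma_3$. This group is elementary abelian, so an element of $\Lambda$ that normalizes it centralizes it. By Lemma \ref{loc}(b), $\eta$ takes equal values on commuting conjugates of $x$.

Let $t\in\Gamma_2$ and $y=x^t$. As $x^y$ commutes with $x$, the element $y$ normalizes, hence centralizes, $\eta(x)$. Take $1\ne z\in Z(\gp{x,y})$. Lemma \ref{loc}(b) gives
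$$\eta(x)\le\eta(z)\cap C(y)\le\eta(y)=\eta(x)^t.$$
So $\eta(x)$ is normal in $\gp{\Gamma_2}$, and $\eta(x)\le R(\gp{\Gamma_2})\le R(G)=1$.
\end{proof}

\begin{lemma}\label{s5}
There is no subgroup $S_5$ with $(12)\in\Delta$ and $(345)\in\theta((12))$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $(125)\in\theta((34))$ as well.

{\bf (1)} Assume that the hypothesis of Lemma \ref{loc}(c) holds for some $H$. Then $(12)$ and $(34)$ lie in an elementary abelian group $A$ of order $32$. Each $\theta(a)$, $a\in A^\#$, is generated by elements whose centralizers in $A$ have index at most $2$. Any four such elements, taken for any values of $a$, commute with a common $a'\in A^\#$. By Lemma \ref{loc}(b) they lie in $\theta(a')$, which has class at most $3$. So $\gp{\theta(a)\mid a\in A^\#}$ is nilpotent. But it contains $\gp{(345),(125)}=A_5$.

{\bf (2)} Hence $|H:O_3(H)|$ is finite for all $\{2,3\}$-subgroups $H$. If $h\in\Gamma_4$, then $h$ inverts $\theta(h^2)$. In particular $\theta((12))$ and $\theta((34))$ are abelian. Their intersection centralizes $A_5$, so it is trivial.

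By Lemma \ref{loc}(b) it follows that $(12)$ inverts the infinite group $Q=\theta((12)(34))$. So does $(1324)$, and therefore $V=O_2(S_4)$ centralizes $Q$. Thus $Q=\theta(v)$ for all $v\in V^\#$, and $S_4$ normalizes $Q$. Its transpositions invert $Q$, so $A_4$ centralizes $Q$.

Put $a=(45)$, $b=(12)$ and $X=O_3(C((123)))$. The group $X\cap\theta(b)$ centralizes $\gp{(123),(345)}=A_5$. The group $X\cap\theta(ab)$ centralizes $(123)$ and the alternating group on $\{1,2,4,5\}$. So both are trivial, and $C_X(b)$ and $C_X(ab)$ are finite. Since $X=C_X(a)C_X(b)C_X(ab)$, the index of $C_X(a)$ in $C((123))$ is finite. Hence some element of $Q^\#$ centralizes $\gp{A_4,a}=S_5$, which is impossible.
\end{proof}

\begin{proof}[Proof of Statement \ref{s1}]
By Lemma \ref{noa4} we may assume that there is a subgroup $U\gp k\simeq A_4$, with $U$ a four-group. If $G$ has a subgroup $S_4$, choose it inside one. Let $a\in U^\#$.

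{\bf (1)} $\theta(a)^\#\subseteq\Lambda$.

Suppose $x\in\theta(a)$ lies in $V\gp x\simeq A_4$. If $\gp{V,a}$ is a $2$-group, then Lemma \ref{loc}(b) gives $x\in O_3(\gp{V,a,x})$, which is false. So $\gp{V,a,x}\simeq S_5$ by Lemma \ref{a4}. Then $a\in\Delta$ by the choice of $U$, contrary to Lemma \ref{s5}.

{\bf (2)} {\it If $W\gp l\simeq A_4$ and the four-group $W$ contains a conjugate $a'$ of $a$, then $\theta(a')\cap C(W)=1$.}

This subgroup equals $\bigcap_{w\in W^\#}\theta(w)$, so it is $l$-invariant. If it is nontrivial, it contains some $x\ne1$ commuting with $l$. By Lemmas \ref{act}(a) and \ref{loc}(a), the image of $W$ in $C(x)/O_2(C(x))$ is trivial. This contradicts (1) and Lemma \ref{eta}.

{\bf (3)} $\theta(a)=1$.

Let $x\in\theta(a)^\#$, $b=a^k$ and $y=x^k$. By (2), $b$ inverts $x$ and $a$ inverts $y$. So $ab$ inverts both, and $J=\gp{x,y}$ is a $3$-group by Lemma \ref{tame}(c). For the involution $t=bx$ we have $d=tt^k=ax^{-1}y$. Since $a$ inverts the abelian normal subgroup $\gp yJ'$ of $J$, the element $d$ is conjugate to $ax^{-1}$. Thus $|d|=6$, $d^3$ is conjugate to $a$, and $d^2\in\theta(d^3)$. By Lemma \ref{23}, $W=\gp{d^3,(d^3)^k}$ centralizes $d^2$ and $W\gp k\simeq A_4$. This contradicts (2).

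{\bf (4)} Lemma \ref{loc}(c) now applies. Let $\mathcal V$ be the set of four-groups on whose involutions $\theta$ is trivial, so that $U\in\mathcal V$. Let $V\in\mathcal V$. If a four-group $W$ commutes with $V$, then $W\in\mathcal V$, because $\theta(w)$ is generated by the groups $C_{\theta(w)}(v)\le\theta(v)$, $v\in V^\#$. By Lemma \ref{loc}(c), it is enough that $\gp{V,W}$ be a $2$-group.

For $v\in V^\#$ the group $O_2(C(v))$ is infinite by Lemma \ref{loc}(a), so it contains a four-group $W$. Then $W\in\mathcal V$, and hence every four-group of $C(v)$ is in $\mathcal V$. Every involution is conjugate to $a$ or commutes with an involution of $C(a)$, and the statement follows.
\end{proof}

\section{Infinite elementary abelian subgroups}

In this section and the next we replace the assumption $R(G)=1$ by
\begin{center}
(H)\quad $\Gamma_2\ne\emptyset$, and for all $a\in\Gamma_2$ the group $C(a)$ is infinite and $\theta(a)=1$.
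\end{center}
In particular, the conclusion of Lemma \ref{loc}(c) holds.

\begin{lemma}\label{index}
If $a\in\Gamma_2$ and $B\le C(a)$ is an elementary abelian $2$-group, then $|B:B\cap O_2(C(a))|\le4$.
\end{lemma}

\begin{proof}
Put $T=O_2(C(a))$. By Lemma \ref{loc}(a), $BT/T$ acts faithfully on $O_3(C(a)/T)$. By Thompson's dihedral lemma \cite[Lemma 5.34]{Th}, an extension of a finite $3$-group by an elementary abelian group of order $8$ acting faithfully contains $S_3\times S_3\times S_3$. So if the lemma fails, some finite $F\le C(a)$ has image $\prod_{i=1}^3\gp{x_i,t_i}\simeq S_3\times S_3\times S_3$ modulo $T$, where $|x_i|=3$ and $|t_i|=2$.

As $T$ is self-centralizing, we can enlarge $F\cap T$ so that $x_3$ acts nontrivially on a chief factor $A$ of $F$ inside $F\cap T$. Then so does $t_3$. Hence $t_3$ moves some $v\in C_A(x)$ with $x\in\gp{x_1,x_2}^\#$. If $g$ is a preimage of $xt_3$, then $g$ and $gv$ must both have order $6$. But $(gv)^6=vv^{t_3}\ne1$.
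\end{proof}

Note that the involutions of $O_2(C(a))$ are in the relation $\perp$ with all involutions of $C(a)$.

\begin{lemma}\label{f36}
Let $X\gp h\simeq F_{36}$, where $|X|=9$ and $|h|=4$. No involution $z\in C(h)$ satisfies $z\perp t$ for all $t\in h^2X$.
\end{lemma}

\begin{proof}
Such a $z$ commutes with $z^{h^2x}=z^x$ for all $x\in X$. So $\gp{z^X}$ is a $2$-group normalized by $X\gp h$. By Lemma \ref{act}(b), $X$ centralizes $z$, and then also $O_2(C(z))$. This contradicts Lemma \ref{loc}(a).
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{prod}
Let $s,b,c\in\Gamma_2$ and $[b,c]=1$. If $s\perp b$ and $s\perp c$, then $s\perp bc$.
\end{lemma}

\begin{proof}
The dihedral group $Y=\gp{b,c^s}$ commutes with $Y^s=\gp{b^s,c}$. If $Y$ is a $2$-group, then so is $\gp{s,b,c}$, and we are done. Otherwise $Y$ contains an element $x$ of order $3$. Put $X=\gp{x,x^s}$, $D=\gp{b,s}$ and $h=bs$. Then $XD\simeq S_3\wr2$ and $X\gp h\simeq F_{36}$. Each element of $h^2X$ commutes with one of $b,b^s,s,s^b$. By Lemmas \ref{loc}(c) and \ref{index}, some involution $z\in C(D)$ lies in $O_2(C(v))$ for each of these four involutions $v$. This contradicts Lemma \ref{f36}.
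\end{proof}

Let $B$ be an infinite elementary abelian $2$-subgroup. For $t\in\Gamma_2$ the set $B_t=\{z\in B\mid z\perp t\}$ is a subgroup by Lemma \ref{prod}. Put
$$\Sigma(B)=\{t\in\Gamma_2\mid |B:B_t|<\infty\}.$$
By Lemma \ref{index}, $\Sigma(B)$ contains every involution that commutes with an element of $B^\#$. By Lemma \ref{prod}, it contains the product of any two distinct commuting members.

\begin{lemma}\label{sigma}
If $t\in\Gamma_2\setminus\Sigma(B)$, then $|at|\in\{5,7\}$ for all $a\in B\setminus B_t$.
\end{lemma}

\begin{proof}
Let $a\in B$ and $|at|\in\{3,6\}$; we show that $t\in\Sigma(B)$. If $|at|=6$, then $w=(at)^3$ commutes with $a$ and $t$, and we may replace $t$ by $wt$. So let $|at|=3$, and apply Lemma \ref{three} to each $b\in B\setminus\gp a$. If case (c) never occurs, then $|bt|=5$ for all $b\notin\gp aB_t$, and $|B:\gp aB_t|\le2$ by (E).

Suppose (c) occurs for $b$. Put $J_1=C_J(b)$, $J_2=C_J(ab)$ and
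$$Y=\{g\in J\mid a^g,b^g,(ab)^g\in\Sigma(B)\}.$$
Then $Y$ contains $J_1$, $J_2$ and the central subgroup $J'=C_J(a)$. Any two of the three conditions on $g$ imply the third. So $Y$ contains each element that lies in two of the sets $J_1Y$, $J_2Y$, $J'Y$. Hence it contains $J_1J'$ and $J_2J'$, and then $J=J_1(J_2J')=J_2(J_1J')$. As $t\in a^J$, we are done.
\end{proof}

\begin{lemma}\label{dih}
Let $L=\gp{a,t}$, where $a,t\in\Gamma_2$ and $y=at$ has order $p$.
\begin{itemize}
\item[(a)] If $e\in\Gamma_2$ and $e\perp s$ for all involutions $s\in L$, then $\gp{e^L}$ is elementary abelian.
\item[(b)] If $a\in B$ and $B_t\ne1$, then $B$ contains such an involution $e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $X=\gp{e^{\gp y}}$ commutes with $X^a$. So $\gp{e^L}=XX^a$ is a $\{2,3\}$-group, and Lemma \ref{act}(c) applies.

(b) Put $t_j=ay^{2^j}$, so that $t_0=t$ and $t_{j+1}=a^{t_j}$. For $e\in B_{t_j}^\#$ the element $et_{j+1}$ is conjugate to $e^{t_j}a\in C(e)$, so its order is not $5$ or $7$. By Lemma \ref{sigma}, either $t_{j+1}\in\Sigma(B)$ or $B_{t_j}\le B_{t_{j+1}}$. The sequence $(t_j)$ is periodic. Hence the groups $B_{t_j}$ all have finite index or are all equal, and in both cases their intersection is nontrivial. Every involution of $L$ other than $a$ is some $t_j$ or $t_j^a$, and $B_{t_j^a}=B_{t_j}$.
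\end{proof}

\section{Dihedral and $L_3(2)$-subgroups}

The {\it commuting graph} has vertex set $\Gamma_2$, with commuting involutions adjacent. Here we prove

\begin{prop}\label{s2}
If {\rm(H)} holds and the commuting graph is connected, then $O_2(G)\ne1$.
\end{prop}

For the rest of the section $G$ is a counterexample.

\begin{lemma}\label{root}
No subgroup $L\simeq D_{2p}$ normalizes a nontrivial finite $2$-subgroup.
\end{lemma}

\begin{proof}
Suppose $L$ normalizes such a subgroup $E_0$. By Lemmas \ref{act}(c) and \ref{loc}(c), the $2$-elements of $C(E_0)$ form an infinite elementary abelian $L$-invariant group $E\ge E_0$. Let $\mathcal E$ be the set of all groups $E$ obtained in this way, for all $L$ and $E_0$.

A subgroup $B$ of finite index in $E$ contains a finite $L$-invariant subgroup $E_1\ne1$. The $2$-elements of $C(E_1)$ form an abelian group containing $E$, so this group is $E$. In particular $E$ contains all $2$-elements of $C(B)$.

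{\bf (1)} {\it Such a $B$ acts nilpotently on each elementary abelian $2$-subgroup $A$ that it normalizes.}

Let $I_1$ and $I$ be the augmentation ideals of $\mathbb F_2E_1$ and $\mathbb F_2B$. Since $C_A(E_1)\le E$, the equality $vI_1=0$ implies $vI=0$ for $v\in A$. By commutativity and induction, $vI_1^n=0$ implies $vI^n=0$. The ideal $I_1$ is nilpotent.

{\bf (2)} {\it If $E,E^*\in\mathcal E$ and a subgroup $B$ of finite index in $E^*$ normalizes $E$, then $E=E^*$.}

Let $L$ be a dihedral group defining $E$, and let $t\in L$ be an involution. We show that $t\in\Sigma(B)$ by the Chevalley--Warning argument. By (1), the $n$-th power of the augmentation ideal of $B$ annihilates $E$ for some $n$. If $t\notin\Sigma(B)$, take $B_0=\gp{z_1,\dots,z_m}\le B$ of order $2^m$ with $m>10n$ and $B_0\cap B_t=1$. Put
$$f(X)=(1+X+\dots+X^4)(1+X+\dots+X^6),$$
and compute in ${\rm End}(E)$. For $z\in B_0^\#$ the element $zt$ has order $5$ or $7$ by Lemma \ref{sigma}. It acts freely on $E$, so $f(zt)=0$. Hence
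$$\sum_{z\in B_0}f(zt)=f(t)=t\ne0.$$
On the other hand, $z=\prod_i(1+\varepsilon_i(z_i-1))$ is a polynomial of degree less than $n$ in $\varepsilon\in\mathbb F_2^m$. So $f(zt)$ has degree less than $m$, and its sum over $\mathbb F_2^m$ is zero. This is a contradiction.

Thus the intersection $B_1$ of the groups $B_t$, $t\in L\cap\Gamma_2$, has finite index in $E^*$. For $z\in B_1$ the group $E\gp{z^L}$ is an $L$-invariant $2$-group by Lemma \ref{dih}(a). It is abelian by Lemma \ref{act}(c). So $E$ centralizes $B_1$, whence $E\le E^*$. Then $E^*$ centralizes $E$, and $E^*=E$.

{\bf (3)} $\Sigma(E)\subseteq N(E)$ {\it for all $E\in\mathcal E$.}

Let $t\in\Sigma(E)$ and $B=E_t$. The group $\gp{t^B}$ is elementary abelian, so $S=\gp{t^B}B$ is nilpotent by (1). If $s\in S$ normalizes $N_S(E)$, then $B^s$ normalizes $E$, and $E^s=E$ by (2). So $N_S(E)$ is self-normalizing in $S$, and equals $S$.

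{\bf (4)} {\it If $b,t$ are commuting involutions and $b\in N(E)$, then $t\in N(E)$.}

The group $C_E(b)$ is infinite, so $E_t\ne1$ by Lemma \ref{index}. Suppose $t\notin N(E)$. By (3) and Lemma \ref{sigma}, $|at|\in\{5,7\}$ for some $a\in E$. By Lemma \ref{dih}, $\gp{a,t}$ normalizes some $E^*\in\mathcal E$ with $E\cap E^*\ne1$. Then $E^\#\subseteq\Sigma(E^*)\subseteq N(E^*)$. So $E=E^*$ by (2), and $t\in N(E)$ after all.

By connectedness all involutions normalize $E$. Hence $E\le O_2(\gp{\Gamma_2})\le O_2(G)$, a contradiction.
\end{proof}

\begin{lemma}\label{nodih}
$G$ has no subgroup $D_{2p}$. For every finite $2$-subgroup $D$ and every finite $Y\subseteq\Gamma_2$ there is an involution $z\in C(D)$ with $z\perp t$ for all $t\in Y$.
\end{lemma}

\begin{proof}
Suppose $a,t\in\Gamma_2$ and $|at|\in\{5,7\}$. Moving along a path from $a$ to $t$, we may assume that $a$ commutes with an involution $b$ such that $|bt|\notin\{5,7\}$. Take an infinite elementary abelian $B$ containing $a$ and $b$. By Lemma \ref{sigma}, either $b\in B_t$ or $t\in\Sigma(B)$, so $B_t\ne1$. Now Lemma \ref{dih} contradicts Lemma \ref{root}.

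It follows from Lemma \ref{sigma} that $\Sigma(B)=\Gamma_2$ for every $B$. For the second claim take $B\le C(D)$.
\end{proof}

\begin{lemma}\label{l27}
If $h\in\Gamma_4$ and $h^2$ inverts $x\in\Gamma_3$, then $\gp{h,x}$ contains $L_2(7)$.
\end{lemma}

\begin{proof}
Put $g=hx$. The element $s=h^2x^h$ is an involution inverting $x^h$, and $sx=g^2$. So $|sx|\in\{2,3,5,7\}$, and by Lemma \ref{23} it suffices to exclude the first three values.

If $|sx|=2$, then $[x,x^h]=1$ and $\gp{h,x}\simeq F_{36}$, contrary to Lemmas \ref{f36} and \ref{nodih}. If $|sx|=5$, then $\gp{s,x}\simeq A_5$ contains $D_{10}$.

If $|sx|=3$, then $\gp{s,x}=V\gp{g^2}\simeq A_4$, with $s$ in the four-group $V$, and $\gp{V,g}=\gp{h,x}$. As $h\notin\gp{s,x}$, the order of $g$ is $6$. Apply Lemma \ref{a4} to $g^3$. Either $\gp{h,x}\simeq S_5$ contains $D_{10}$, or $s\in O_2(\gp{h,x})$. The latter is impossible since $s$ inverts $x^h$.
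\end{proof}

\begin{proof}[Proof of Statement \ref{s2}]
By (C) and Lemma \ref{nodih}, every involution inverts an element of order $3$.

{\bf (1)} {\it $G$ has a subgroup $L\simeq L_3(2)$.}

By Lemma \ref{l27} it suffices to show that $\Gamma_4\ne\emptyset$. Otherwise, by Lemma \ref{loc}(a), all involutions of each $C(a)$ lie in the abelian group $O_2(C(a))$. By connectedness $\gp{\Gamma_2}$ is then an abelian normal $2$-subgroup.

{\bf (2)} {\it $L$ normalizes a nontrivial finite elementary abelian $2$-subgroup.}

Let $L$ act on the Fano plane, so that a Sylow $2$-subgroup $D$ is the stabilizer of a flag. Take $z$ from Lemma \ref{nodih} for $D$ and $Y=L\cap\Gamma_2$. Its $L$-conjugates $z_F$ are indexed by the flags $F$. Two flags that are adjacent or opposite are interchanged by an involution of $L$, so the corresponding conjugates commute.

For a point or line $P$, let $z_P$ be the product of the three $z_F$ with $P\in F$. By Lemma \ref{prod}, $z_P\perp t$ for all $t\in Y$. Any two points, and any two lines, are interchanged by an involution. So $\gp{z_P^L}$ is elementary abelian, and we are done unless every $z_P$ is trivial.

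In that case let $F'\ne F$ be neither adjacent nor opposite to $F$. For one member $P$ of $F'$, the other two flags containing $P$ are opposite to $F$. Since $z_P=1$, the element $z_{F'}$ commutes with $z_F$. Hence $\gp{z^L}$ is elementary abelian.

{\bf (3)} Let $E$ be a minimal subgroup as in (2). The irreducible $\mathbb F_2L$-modules have dimensions $1,3,3,8$, and elements of order $7$ act freely on $E$. So $|E|=8$ and $EL\simeq AGL_3(2)$. This group contains the unitriangular group of degree $4$ over $\mathbb F_2$. Let $b_1,c_1,b_2,c_2,a$ be the elementary matrices with positions $12,24,13,34,14$. Then
$$(b_1c_1)^2=(b_2c_2)^2=a,\qquad[\gp{b_1,c_1},\gp{b_2,c_2}]=1.$$

Choose $t\in\Gamma_2$ with $|at|=3$, and apply Lemma \ref{three} to $b\in\{b_1,c_1,b_2,c_2\}$. Case (b) is excluded by Lemma \ref{nodih}. In case (c), $a$ is a square in $C(b)$ and inverts an element of order $3$ there, contrary to Lemma \ref{l27}. So, after multiplying some of the four involutions by $a$, we have $b\perp t$ for each of them.

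We finish with the parity argument of the Mermin--Peres square \cite{Me}. In
$$u=(b_1b_2)(c_1c_2),\qquad ua=(b_1c_2)(c_1b_2),\qquad a=u\cdot ua,$$
every product on the right is a product of two commuting involutions. Lemma \ref{prod} gives $a\perp t$, whereas $|at|=3$.
\end{proof}

\section{A strongly embedded subgroup and proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
We must show that $G/R(G)$ has no involutions. Extensions of locally finite groups by locally finite groups are locally finite, so we may suppose that $R(G)=1$ and $\Gamma_2\ne\emptyset$. By (A) and Statement \ref{s1}, (H) holds. By Statement \ref{s2}, the commuting graph is disconnected.

Let $\mathcal C$ be a component and $M$ its stabilizer. By Lemma \ref{loc}(c), $\mathcal C$ is infinite. Involutions from different components have product of odd order, so they are conjugate by an involution of the group they generate. Hence $M\cap\Gamma_2=\mathcal C$. Also $C(a)\le M$ for $a\in\mathcal C$. So Statement \ref{s2} applies to $M$, and $T=O_2(M)\ne1$.

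Fix an involution $s\notin\mathcal C$. The group $D=M\cap M^s$ has no involutions. For $a,b\in\mathcal C$ choose an involution $s'$ with $a^{ss'}=b$. Then $ss'$ lies in $M$ and is inverted by $s$, so $ss'\in D$. Thus $D$ is transitive on $\mathcal C$. In particular $D$ is infinite and $\mathcal C\subseteq T$.

We claim that no $x\in M\cap\Gamma_3$ commutes with an involution $t\notin\mathcal C$. Suppose one does. If $x$ centralizes $\mathcal C$, then $|at|=3$ for all $a\in\mathcal C$, contrary to Lemma \ref{three}. So $1\ne aa^x\in T$ for some $a\in\mathcal C$. By Lemma \ref{23}, $M$ has a four-group $V$ with $V\gp x\simeq A_4$. By Lemma \ref{a4}, $vt$ has even order for $v\in V^\#$, a contradiction.

Hence $C_D(s)=1$, so $s$ inverts $D$ and $D$ is abelian. For $a\in\mathcal C$ we get $C_D(a)=C_D(a)^s=C_D(a^s)=1$. So $D$ acts freely on $T$. This is impossible, because $D$ contains a noncyclic subgroup of order $r^2$ for some odd prime $r$.
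\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}, $R=R(G)$ contains all $2$-elements of $G$.

Suppose $p\notin\omega(R)$ for $p=5$ or $7$. An element of order $p$ then acts freely on $R$, so $R$ is locally nilpotent. As $4\in\omega(R)$, it is a $2$-group. Hence $R=O_2(G)$ and $\omega(G/R)=\{1,3,5,7\}$.

Otherwise choose elements of orders $4,5,7$ in $R$ and an element $x$ of order $6$ in $G$. They generate a subgroup $H$ of the locally finite group $R\gp x$. By (D), $H\simeq A_7$, and $H\le R$ since $H$ is simple. For any $g\in G$ the group $\gp{H,g}\le R\gp g$ is finite, so it too is isomorphic to $A_7$. Therefore $G=H$.
\end{proof}

\end{document}
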